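# Generalized Jacobians of locally finite graphs: comparison with the Picard group, and classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jordan, Ribet and Scholl proved that the generalized Jacobian and the generalized Picard group of a finite graph are isomorphic. They asked which groups occur. We extend their theorem to all locally finite graphs and all moduli: the Picard group is an extension of a completion of the Jacobian by an explicit divisible group. We then determine exactly which abelian groups occur on each side. For Jacobians the only obstruction, besides countability, is an inequality for the first Ulm subgroup of the torsion. For finite graphs, every finitely generated group of positive rank occurs, with any prescribed nondegenerate torsion pairing.

## 1. Introduction

### 1.1. Setting and known results

Graphs are connected and locally finite. Loops and multiple edges are allowed. Let $G$ have vertex set $V$ and Laplacian $\Delta$.

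We write $\mathbb Z[X]\subset\mathbb Z^X$ for the finitely supported functions on a set $X$, and $\mathbb Z[X]_0$ for those with sum zero. The standard pairing is $\langle\cdot,\cdot\rangle$. The torsion subgroup of an abelian group $A$ is $A_t$. The *saturation* $K^s$ of a subgroup $K$ of a free abelian group consists of the elements having a nonzero multiple in $K$. By the maximum principle, $\Delta$ is injective on $\mathbb Q[V]$ when $G$ is infinite.

A *modulus* is a family $\mathfrak m=(w_i)_{i\in I}$ of vertices in which each vertex occurs finitely often. We allow $I=\emptyset$, and then drop $\mathfrak m$ from the notation. Put
$$Rf=\bigl(\Delta f,(f(w_i))_{i\in I}\bigr).$$

Jordan, Ribet and Scholl [JRS] define a generalized Jacobian $J_{\mathfrak m}(G)$, a generalized Picard group $P_{\mathfrak m}(G)$, and a map $\zeta_{\mathfrak m}:J_{\mathfrak m}(G)\to P_{\mathfrak m}(G)$. Their isomorphisms $\mathrm{AJ}$ and $\chi$ [JRS, §§3.3–3.4, 3.8–3.9] give the presentations
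$$
J_{\mathfrak m}(G)=\frac{\mathbb Z[V]_0\oplus\mathbb Z[I]}{R\,\mathbb Z[V]},
\qquad
P_{\mathfrak m}(G)=\frac{\operatorname{im}d^\dagger\oplus\mathbb Z^I}{R\,\mathbb Z^V},
$$
in which $\zeta_{\mathfrak m}$ is induced by inclusion. We use these presentations throughout. Here $d^\dagger$ is the divergence on integral 1-cochains. Its image is $\mathbb Z[V]_0$ for finite $G$. For infinite $G$ its image is $\mathbb Z^V$, because $d^\dagger$ is then the transpose of a split injection [JRS, §3.9].

If $\mathfrak m$ consists of distinct vertices, forming a set $O$, then eliminating the generators in $I$ gives
$$J_{O}(G)=\mathbb Z[V]_0/\Delta\mathbb Z[V\setminus O].\tag{1}$$

The main theorem of [JRS] says that $\zeta_{\mathfrak m}$ is an isomorphism when $G$ is finite. They also identify $P_{\mathfrak m}(G)$ with a group of rigidified harmonic torsors. For infinite graphs they note that $\zeta_{\mathfrak m}$ need be neither injective nor surjective. Their introduction poses the problem of determining which groups are generalized Jacobians.

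The corresponding problem for ordinary Jacobians of finite graphs, with their monodromy pairing, was studied by Gaudet, Jensen, Ranganathan, Wawrykow and Weisman [GJRWW].

* They realize all pairings on groups of odd order, assuming the generalized Riemann hypothesis. Unconditionally, they must exclude finitely many primes.
* They realize all pairings on cyclic 2-groups.
* They show that $(\mathbb Z/2)^k$, $k\ge1$, is never the Jacobian of a simple graph.

Up to a summand $\mathbb Z$, the group (1) is the fundamental module of Jekel, Levy, Dana, Stromme and Litterell [JLDSL]. They describe its Hom and Tor groups by harmonic functions. Other infinite versions of the sandpile group appear in [LS] and [KK]. I know of no earlier classification for nontrivial moduli or for infinite graphs.

### 1.2. New results

Let $\Omega=V\sqcup I$. The transpose of $R$ is
$$R^{\mathsf T}:\mathbb Z[\Omega]\to\mathbb Z[V],\qquad (f,y)\mapsto\Delta f+\sum_i y_iw_i .$$
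Let $U$ be its kernel and $N$ its cokernel. For finite $F\subset\Omega$ put
$$Q_F=\mathbb Z^F/\{(Rf)|_F:f\in\mathbb Z[V]\}.$$
Restriction gives maps $J_{\mathfrak m}(G)\to Q_F$. Let $\widehat J_{\mathfrak m}(G)$ be the inverse limit of their images. It is the completion of $J_{\mathfrak m}(G)$ with respect to their kernels.

**Theorem A (comparison).** *Let $G$ and $\mathfrak m$ be arbitrary.*

1. *There is a canonical exact sequence*
$$0\to\operatorname{Ext}(N/N_t,\mathbb Z)\to P_{\mathfrak m}(G)\to\widehat J_{\mathfrak m}(G)\to0 .$$
*The composite of $\zeta_{\mathfrak m}$ with the surjection is the completion map. The left term is the maximal divisible subgroup of $P_{\mathfrak m}(G)$.*
2. *If $G$ is infinite, then $P_{\mathfrak m}(G)\cong\operatorname{Ext}(N,\mathbb Z)\times\operatorname{Hom}(U,\mathbb Z)$.*
3. *The map $\zeta_{\mathfrak m}$ is onto if and only if $U$ has finite rank, $N_t$ is finite and $N/N_t$ is free. Otherwise its cokernel is uncountable. For nonempty $\mathfrak m$, it is bijective if and only if $G$ is finite.*

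For finite $G$ the left term in (1) vanishes and the completion changes nothing, so this is the theorem of [JRS].

Our principal result says exactly which groups occur. For an abelian group $A$ put $T=A_t$, and let $T^1=\bigcap_{n\ge1}nT$ be its first Ulm subgroup. Call $A$ *admissible* if it is countable and
$$\dim_{\mathbb F_p}T^1[p]\ \le\ \dim_{\mathbb F_p}A/(T+pA)\qquad\text{for every prime }p.\tag{$*$}$$

**Theorem B (classification).**

1. *An abelian group $A$ is isomorphic to some $J(G)$ if and only if it is admissible. Moreover, if $A$ is admissible, every exact sequence $0\to\mathbb Z\to E\to A\to0$ is isomorphic to*
$$0\to\mathbb Z\to J_w(G)\to J(G)\to0$$
*for some infinite graph $G$ and some vertex $w$.*
2. *An abelian group $E$ is isomorphic to some $J_{\mathfrak m}(G)$ with $\mathfrak m$ nonempty if and only if either $E$ is finite, or $E/\mathbb Ze$ is admissible for some $e\in E$ of infinite order.*
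3. *The groups $P_{\mathfrak m}(G)$ with $\mathfrak m$ nonempty are exactly the products $\operatorname{Ext}(A,\mathbb Z)\times\mathbb Z^\kappa$, with $A$ countable and $0\le\kappa\le\aleph_0$. The groups $P(G)$ are exactly those of this form with $\kappa=0$.*

For example, every countable torsion-free group is a Jacobian. So is $\mathbb Z\oplus\mathbb Q/\mathbb Z$, while $\mathbb Q\oplus\mathbb Q/\mathbb Z$ and $\mathbb Z\oplus(\mathbb Q/\mathbb Z)^2$ are not. The group $\mathbb Q$ occurs with empty modulus but with no other modulus. A graph with $J(G)\cong\mathbb Q$ has $P(G)\cong\operatorname{Ext}(\mathbb Q,\mathbb Z)\neq0$, so the divisible term in Theorem A can be the whole Picard group.

For finite graphs we also prescribe the pairing. A *linking* on an abelian group $A$ is a bilinear map $b:A_t\times A\to\mathbb Q/\mathbb Z$ that is symmetric on $A_t\times A_t$ and has trivial left kernel. If $G$ is finite and $O\ne\emptyset$, then $J_O(G)$ has the linking
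$$b([\Delta f],[D])=\langle f,D\rangle \bmod \mathbb Z
\qquad(f\in\mathbb Q[V\setminus O],\ \Delta f\text{ integral}).\tag{2}$$
It is obtained by pulling back the monodromy pairing of $J(G)$.

**Theorem C (finite graphs).** *Let $A$ be finitely generated of rank $r\ge1$.*

1. *For every linking $b$ on $A$ there are a finite graph $G$ and a set $O$ of $r+1$ vertices such that $J_O(G)$, with its linking, is isomorphic to $(A,b)$.*
2. *If the linking is not prescribed, $G$ can be taken simple and planar.*

Both statements fail in rank zero; see §6.3.

### 1.3. Method

Theorem A is homological algebra. The main work is Proposition 5.3, which realizes embeddings of groups with linking by enlarging a finite graph along its boundary.

We first do this with edge weights of either sign. That step is a relative version of Wall's theorem that finite linking forms come from integral lattices [W], and it is modelled on the passage from Heegaard splittings to surgery presentations. The relation between boundary operations on networks and the symplectic group appears in [LP] and [JLDSL]. We then make the weights positive, keeping them fixed modulo a large integer and keeping one determinant exactly fixed.

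## 2. Proof of Theorem A

If $G$ is finite, then $N$ and $U$ are finitely generated and $J_{\mathfrak m}=P_{\mathfrak m}$ embeds in $Q_\Omega$. All assertions follow. Assume from now on that $G$ is infinite.

**(1)** Each map $J_{\mathfrak m}\to Q_F$ is onto, since the degree of a divisor can be corrected at a vertex outside $F$. Thus $\widehat J_{\mathfrak m}=\varprojlim Q_F$.

By local finiteness, $L_F=(R\mathbb Z[V])|_F$ also equals $(R\mathbb Z^V)|_F$. The transition maps between the $L_F$ are onto, and $\Omega$ is countable. Hence $\mathbb Z^\Omega\to\varprojlim Q_F$ is onto, with kernel $L=\varprojlim L_F$. This gives a surjection $P_{\mathfrak m}\to\widehat J_{\mathfrak m}$, compatible with $\zeta_{\mathfrak m}$, whose kernel is $L/R\mathbb Z^V$.

Regard $\mathbb Z^\Omega$ as $\operatorname{Hom}(\mathbb Z[\Omega],\mathbb Z)$, and let $B=\operatorname{im}R^{\mathsf T}$. A functional $\varphi$ lies in $L$ exactly when, on each $\mathbb Z[F]$, it agrees with $h\circ R^{\mathsf T}$ for some $h:\mathbb Z[V]\to\mathbb Z$. We claim that
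$$L=\{\psi\circ R^{\mathsf T}:\psi\in\operatorname{Hom}(B^s,\mathbb Z)\}.$$

If $\varphi\in L$, then $\varphi$ kills $U$, so $\varphi=\psi\circ R^{\mathsf T}$ for a unique $\psi:B^s\to\mathbb Q$. Each $x\in B^s$ has a nonzero multiple in some $R^{\mathsf T}\mathbb Z[F]$, and then $\psi(x)=h(x)\in\mathbb Z$. Conversely, $(R^{\mathsf T}\mathbb Z[F])^s$ is a direct summand of $\mathbb Z[V]$. So the restriction to it of any $\psi:B^s\to\mathbb Z$ extends to a suitable $h$. This proves the claim.

Therefore
$$L/R\mathbb Z^V=\operatorname{Ext}(\mathbb Z[V]/B^s,\mathbb Z)=\operatorname{Ext}(N/N_t,\mathbb Z).$$
This group is divisible, because $N/N_t$ is torsion-free. It contains every divisible subgroup of $P_{\mathfrak m}$, because each $Q_F$ is finitely generated.

**(2)** The group $B$ is free, so $\mathbb Z[\Omega]\cong B\oplus U$. Dualizing gives the assertion.

**(3)** We show that $P_{\mathfrak m}$ is uncountable if any of the three conditions fails.

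* If the free group $U$ has infinite rank, then $\operatorname{Hom}(U,\mathbb Z)$ is uncountable.
* If $N_t$ is infinite, then $\operatorname{Ext}(N,\mathbb Z)$ maps onto the infinite compact group $\operatorname{Hom}(N_t,\mathbb Q/\mathbb Z)$.
* If $N/N_t$ is not free, Pontryagin's criterion [F] gives a subgroup $X$ of finite rank $r$ that is not finitely generated. Choose $\mathbb Z^r\subset X$. Then $\operatorname{Ext}(X,\mathbb Z)$ is the quotient of the uncountable group $\operatorname{Hom}(X/\mathbb Z^r,\mathbb Q/\mathbb Z)$ by a countable subgroup. It is also a quotient of $\operatorname{Ext}(N/N_t,\mathbb Z)$.

Since $J_{\mathfrak m}$ is countable, $\zeta_{\mathfrak m}$ has uncountable cokernel in these cases.

If all three conditions hold, then $P_{\mathfrak m}=\varprojlim Q_F$ is finitely generated. In a sequence of surjections with countable inverse limit, all but finitely many maps are bijective. Hence $P_{\mathfrak m}=Q_F$ for some $F$, and $\zeta_{\mathfrak m}$ is onto.

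Finally, let $I\neq\emptyset$. Injectivity of $\Delta$ shows that $\mathbb Z[I]$ embeds in $J_{\mathfrak m}$. If $I$ is infinite, then $J_{\mathfrak m}$ is not finitely generated, so $\zeta_{\mathfrak m}$ is not bijective by the above. If $I$ is finite, then $(0,\sum_{i\in I}i)=R(\mathbf 1)$ is a nonzero element of $\ker\zeta_{\mathfrak m}$. ∎

## 3. Linkings on countable groups

**Lemma 3.1.** *A countable abelian group $A$ has a linking if and only if it is admissible. In that case it has a linking $b$ such that every finite subset of $A$ lies in a finitely generated subgroup on which $b$ restricts to a linking.*

*Proof.* Suppose $b$ is a linking and $t\in T^1[p]$. Then $b(t,T)=0$, since $t$ is divisible in $T$ by every positive integer. Also $b(t,pA)=0$. So $T^1[p]$ embeds in the $\mathbb F_p$-dual of $A/(T+pA)$. This proves $(*)$ when its right side is finite. When the right side is infinite, $(*)$ follows from countability.

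Now let $A$ be admissible. The countable torsion group $T/T^1$ has trivial first Ulm subgroup. By Prüfer's theorem [F], it is a direct sum of cyclic groups $\langle a_j\rangle$ of prime-power orders $n_j$. Set $b_0(a_i,a_j)=\delta_{ij}/n_j$, and pull $b_0$ back to $T$.

Let $\Sigma=\bigoplus_pT^1[p]$. By $(*)$ there is a pairing $b_1:\Sigma\otimes(A/T)\to\mathbb Q/\mathbb Z$ with trivial left kernel. Since $A/T$ is flat, the maps
$$T\otimes T\to T\otimes A,\qquad \Sigma\otimes(A/T)\to T\otimes(A/T)$$
are injective. As $\mathbb Q/\mathbb Z$ is divisible, $b_0$ extends to a pairing $b_2$ on $T\otimes A$. On $\Sigma\otimes A$, this factors through $\Sigma\otimes(A/T)$. Extend $b_1-b_2$ from there to $T\otimes(A/T)$, and add the result to $b_2$. We obtain a pairing $b$ extending both $b_0$ and $b_1$.

Call a subgroup $T'\subset T$ *full* if its image in $T/T^1$ is the sum of some of the $\langle a_j\rangle$. For such a subgroup,
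$$t\in T',\quad b(t,T')=0\quad\Longrightarrow\quad t\in T^1.\tag{3}$$
Taking $T'=T$, the left kernel of $b$ is a subgroup of $T^1$ that meets $\Sigma$ trivially. So it is zero, and $b$ is a linking.

It remains to enlarge a given finitely generated subgroup $A_0$. Let $T_0$ denote its torsion subgroup.

*Suppose $A$ has infinite rank.* Choose $y_1,\dots,y_k\in A$ so that every nonzero element of $T_0$ pairs nontrivially with some $y_i$. By adding elements of $|T_0|A$, make the $y_i$ linearly independent modulo $A_0$. Then $A_0\oplus\bigoplus_i\mathbb Zy_i$ has torsion subgroup $T_0$, and $b$ restricts to a linking on it.

*Suppose $A$ has finite rank.* We may assume that $A/A_0$ is torsion. Let $\Pi$ be the set of primes dividing $|T_0|$, and let $A_\Pi/A_0$ be the $\Pi$-primary part of $A/A_0$. The torsion subgroup of $A_\Pi$ is the $\Pi$-primary part $T_\Pi$ of $T$. For $p\in\Pi$ we have $A=A_\Pi+pA$, and $A/(T+pA)$ is finite. So there is a finitely generated group $A_1$ with $A_0\subset A_1\subset A_\Pi$ and
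$$A=A_1+T+pA\qquad(p\in\Pi).$$
Choose a finite full subgroup $T'\subset T_\Pi$ containing $(A_1)_t$. Then $A'=A_1+T'$ has torsion subgroup $T'$.

If the left kernel of $b$ on $A'$ were nonzero, it would contain an element $t$ of prime order $p\in\Pi$. By (3), $t\in T^1$. Thus $b(t,\cdot)$ would kill $A_1+T+pA=A$, a contradiction. ∎

## 4. Realization with signed weights

A *triple* $(E,e,b)$ consists of an abelian group $E$, an element $e$ of infinite order, and a linking $b$ on $E/\mathbb Ze$. Embeddings and isomorphisms of triples are required to preserve $e$ and $b$.

A *network* $\mathcal N=(V,C,w,\Delta)$ consists of

* a finite set $V$, a subset $C\subsetneq V$ and a vertex $w\in C$;
* a symmetric integer $V\times V$ matrix $\Delta$ with zero row sums, which is injective on $\mathbb Z[C]$.

We call $C$ the *interior* and $O=V\setminus C$ the *boundary*. The network is *graphic* if $\Delta$ is the Laplacian of a connected graph. The injectivity condition is then automatic. Put
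$$E(\mathcal N)=\frac{\mathbb Z[V]_0}{\Delta\mathbb Z[C\setminus w]},\qquad e=[\Delta w],\qquad
A(\mathcal N)=E(\mathcal N)/\mathbb Ze=\frac{\mathbb Z[V]_0}{\Delta\mathbb Z[C]}.$$
The element $e$ has infinite order, and $A(\mathcal N)$ has rank $|O|-1$.

The torsion elements of $A(\mathcal N)$ are the classes $[\Delta f]$ with $f\in\mathbb Q[C]$ and $\Delta f$ integral. The class determines $f$ modulo $\mathbb Z[C]$. Since $\Delta$ is symmetric, formula (2) is well defined and is symmetric on torsion. Its left kernel is trivial, because $\langle f,v-o\rangle=f(v)$ for $o\in O$. Thus $E(\mathcal N)$ is a triple.

A network $\mathcal N'=(V',C',w,\Delta')$ *extends* $\mathcal N$ if $V\subset V'$, $C\subset C'$, and $\Delta'c=\Delta c$ for all $c\in C$. There is then a natural map $E(\mathcal N)\to E(\mathcal N')$ preserving $e$ and $b$. The extension *realizes* an embedding of triples $E(\mathcal N)\subset E'$ if some isomorphism of triples $E(\mathcal N')\cong E'$ turns the natural map into that embedding.

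**Lemma 4.1.** *Every embedding of $E(\mathcal N)$ in a finitely generated triple $(E',e,b')$ is realized by an extension $\mathcal N'$ with $V\subset C'$.*

*Proof.* Let $T\subset T'$ be the torsion subgroups of $A(\mathcal N)\subset A'=E'/\mathbb Ze$. We evaluate $b'$ on representatives without further comment.

**Step 1: generators.** Define $\varepsilon:T'\to\mathbb Q/\mathbb Z$ by $\varepsilon([x])=k/n$ whenever $nx=ke$ in $E'$ with $n\ge1$. On $T$ we have $\varepsilon([\Delta f])=f(w)$.

By nondegeneracy, the maps $A'\to\operatorname{Hom}(T',\mathbb Q/\mathbb Z)$ and $A(\mathcal N)\to\operatorname{Hom}(T,\mathbb Q/\mathbb Z)$ are onto. The first gives $x_0\in E'$ with $b'(\cdot,x_0)=-\varepsilon$. The second shows that $E'$ is generated by $E(\mathcal N)$ and finitely many elements $y_j$ with $b'(T,y_j)=0$.

Adjoin new vertices $o$ and $v_j$ to $V$, obtaining $V_1$, and extend $\Delta$ by zero. Let $L=\mathbb Z[V_1]_0$. Extend the natural map $\mathbb Z[V]_0\to E'$ to a surjection $\pi:L\to E'$ by
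$$\pi(o-w)=x_0,\qquad\pi(v_j-o)=y_j.$$
For $f\in\mathbb Q[C]$ with $\Delta f$ integral, we have
$$b'(\pi\Delta f,\pi D)\equiv\langle f,D\rangle\pmod{\mathbb Z}\qquad(D\in L).\tag{4}$$
Indeed, this holds on $\mathbb Z[V]_0$ by hypothesis, and on $o-w$ and $v_j-o$ by our choices.

**Step 2: a rational symmetric form.** Let $K=\pi^{-1}(\mathbb Ze)$, and write $\pi(k)=\lambda(k)e$ for $k\in K$. Extend $\lambda$ to a map $K^s\to\mathbb Q$. Let $K_0=\Delta\mathbb Z[C]\subset K$ and $d=w-o$. We construct a symmetric form $g:L\times L\to\mathbb Q$ such that, for all $D\in L$:

* (i) $g(\Delta c,D)=\langle c,D\rangle$ for $c\in\mathbb Z[C]$;
* (ii) $g(k,D)\equiv b'(\pi k,\pi D)\pmod{\mathbb Z}$ for $k\in K^s$;
* (iii) $g(k,d)=\lambda(k)$ for $k\in K$.

Write $K^s=K_0^s\oplus L_1$ and $L=K^s\oplus L_2$. Condition (i) defines $g$ on $K_0^s\times L$. It is symmetric on $K_0^s\times K_0^s$, and it satisfies (ii) by (4). Choose a symmetric lift of $b'$ on $L_1\times L_1$, any lift on $L_1\times L_2$, and zero on $L_2\times L_2$. Extending by symmetry gives (i) and (ii).

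By the choice of $x_0$, the functional $\mu=\lambda-g(\cdot,d)$ is integer-valued on $K^s$. It vanishes on $K_0$, since $\lambda(\Delta c)=c(w)=\langle c,d\rangle$. Extend $\mu$ by zero on $L_2$. The functional $\sigma(D)=-D(o)$ also vanishes on $K_0$, and $\sigma(d)=1$. Add to $g$ the integral symmetric form
$$\mu\otimes\sigma+\sigma\otimes\mu-\mu(d)\,\sigma\otimes\sigma .$$
This preserves (i) and (ii), and achieves (iii).

**Step 3: an isotropic lattice.** Let $W=V_1\setminus o$. Identify $L$ with $\mathbb Z[W]$ by forgetting the coefficient of $o$. Regard $g$ as a symmetric $W\times W$ matrix, and let $M$ be the $W\times W$ block of $\Delta$.

Conditions (i) and (iii) become $gMc=c$ and $(gk)(w)=\lambda(k)$. By (ii) and the nondegeneracy of $b'$, an element $k\in K^s$ lies in $K$ if and only if $gk$ is integral. Hence
$$\Lambda=\{(k,gk):k\in K\}$$
is a saturated sublattice of $\mathbb Z[W]^2$. It is isotropic for the form
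$$\omega((k,f),(k',f'))=\langle k,f'\rangle-\langle k',f\rangle ,$$
and it contains $\Lambda_0=\{(Mc,c):c\in\mathbb Z[C]\}$.

Put $O_0=W\setminus C$. Then $\Lambda_0^\perp=\{(k,f):k-Mf\in\mathbb Z[O_0]\}$. The map
$$\beta:\Lambda_0^\perp\to\mathbb Z[O_0]^2,\qquad(k,f)\mapsto(k-Mf,\ f|_{O_0})$$
is onto, has kernel $\Lambda_0$, and preserves $\omega$. So $\beta(\Lambda)$ is saturated and isotropic.

We use two standard facts about the integral symplectic group. First, it acts transitively on the saturated isotropic sublattices of a given rank, since a basis of such a sublattice extends to a symplectic basis. Second, it is generated by $(x,y)\mapsto(y,-x)$ and the maps $(x,y)\mapsto(x,y+Sx)$, with $S$ integral and symmetric (see [HR]). Consequently each of its elements is a product of maps
$$\tau_S(x,y)=(y,Sy-x).$$
No inverses are needed, because $\tau_0^4=1$. So there are $n\ge1$, symmetric integer matrices $S_0,\dots,S_n$, and a subset $O^*\subset O_0$ with
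$$\tau_{S_n}\cdots\tau_{S_0}\,\beta(\Lambda)=\mathbb Z[O^*]\oplus0.\tag{5}$$

**Step 4: the network.** Let $W'=W\sqcup O_1\sqcup\dots\sqcup O_n$, where each $O_j$ is a copy of $O_0$. For $\tilde f=(f,f_1,\dots,f_n)\in\mathbb Z[W']$, put $f_0=f|_{O_0}$ and $f_{n+1}=0$. Define a symmetric matrix $M'$ by
$$M'\tilde f=\Bigl(Mf+S_0f_0-f_1,\ \ (S_jf_j-f_{j-1}-f_{j+1})_{1\le j\le n}\Bigr).$$
Let $C'$ consist of $W,O_1,\dots,O_{n-1}$ and the copy of $O^*$ in $O_n$.

For $k\in\mathbb Z[W]$, put $f_{-1}=k-Mf$. The equation $M'\tilde f=k$ says exactly that $f_{-1}\in\mathbb Z[O_0]$ and
$$(f_j,f_{j+1})=\tau_{S_j}(f_{j-1},f_j)\qquad(0\le j\le n).$$
So, by (5), the map $\tilde f\mapsto(M'\tilde f,\tilde f|_W)$ is a bijection
$$\{\tilde f\in\mathbb Z[C']:M'\tilde f\in\mathbb Z[W]\}\ \xrightarrow{\ \sim\ }\ \Lambda.\tag{6}$$
In particular $M'$ is injective on $\mathbb Z[C']$, since an element of $\Lambda$ is determined by its first coordinate.

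Put $V'=W'\sqcup\{o\}$. Let $\Delta'$ be the symmetric matrix with zero row sums whose $W'\times W'$ block is $M'$. For $c\in C$, the vector $M'c=Mc$ has sum zero, so $\Delta'c=\Delta c$. Thus $\mathcal N'=(V',C',w,\Delta')$ extends $\mathcal N$, and $V\subset C'$.

Forgetting $o$ gives $E(\mathcal N')=\mathbb Z[W']/M'\mathbb Z[C'\setminus w]$. For $j<n$, the relations at $O_j$ express the vertices of $O_{j+1}$ in terms of earlier ones. Hence $\mathbb Z[W]\to E(\mathcal N')$ is onto. By (6), its kernel is
$$\{k\in K:(gk)(w)=0\}=\ker\pi .$$
We obtain an isomorphism $E(\mathcal N')\cong E'$ compatible with the maps from $E(\mathcal N)$.

Finally, let $k\in K^s$ and choose $m\ge1$ with $mk\in K$. By (6), $mk=M'\tilde f$ with $\tilde f\in\mathbb Z[C']$ and $\tilde f|_W=m\,gk$. So the linking in $\mathcal N'$ of $k$ with $D\in\mathbb Z[W]$ is $\langle gk,D\rangle$. By (ii), this is $b'(\pi k,\pi D)$. ∎

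## 5. Making the weights positive

We need a standard fact about coprime values of polynomials, and include its proof.

**Lemma 5.1.** *Let $\varphi_1,\varphi_2\in\mathbb Z[z_1,\dots,z_r]$ be nonzero, with no common nonconstant factor over $\mathbb C$. Suppose $\varphi_1(z^*)=\pm1$ at some integer point $z^*$. Then every residue class modulo $m\ge1$ contains points $z$, with all coordinates arbitrarily large, such that every prime dividing both $\varphi_1(z)$ and $\varphi_2(z)$ divides $m$.*

*Proof.* Choose $a$ in the class with $\varphi_1(a)\neq0$. Let $m_1$ be the product of the primes that divide $\varphi_1(a)$ but not $m$.

The common zero set of $\varphi_1,\varphi_2$ has codimension at least two and does not contain $a$. So the vectors $v$ for which $a+\mathbb Cv$ meets it lie in a proper algebraic subset of $\mathbb C^r$. The positive points of a residue class are Zariski dense. We may therefore choose $v$ outside that subset, with positive integer coordinates, such that
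$$v\equiv0\pmod m,\qquad v\equiv z^*-a\pmod{m_1}.$$

The polynomials $\varphi_i(a+tv)\in\mathbb Z[t]$ have no common root, so the ideal they generate contains an integer $\rho\ne0$. Take $t$ large, congruent to $1$ modulo $m_1$, and divisible by every prime that divides $\rho$ but not $m_1$. Put $z=a+tv$.

A prime $\ell\nmid m$ dividing both $\varphi_i(z)$ must divide $\rho$. If $\ell\mid m_1$, then $\varphi_1(z)\equiv\pm1\pmod\ell$. Otherwise $\varphi_1(z)\equiv\varphi_1(a)\not\equiv0\pmod\ell$. So there is no such prime. ∎

**Lemma 5.2.** *Let $\mathcal N$ be graphic, with $|O|\ge2$. Suppose that an extension $\mathcal N'$ with $V\subset C'$ realizes an embedding $E(\mathcal N)\subset E'$ of finite index. Then this embedding is also realized by a graphic extension whose interior contains $V$ and whose graph contains the graph of $\mathcal N$.*

*Proof.* Put $X=C'\setminus V$, $O'=V'\setminus C'$ and $Y=X\sqcup O'=V'\setminus V$. Comparing ranks gives $|O'|=|O|$. The entries of $\Delta'$ between $C$ and $Y$ vanish.

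Let $B$ be the square block of $\Delta'$ with rows $O\sqcup X$ and columns $Y$. Then
$$E'/E(\mathcal N)\cong\mathbb Z[Y]/B^{\mathsf T}\mathbb Z[O\sqcup X],$$
so $\delta=\det B$ is nonzero.

**Step 1: a normalization.** Fix $u\in O$, and put $h=B^{-1}u\in\mathbb Q[Y]$. We may assume that $h$ is not identically zero on $O'$.

Suppose it is. Attach to each $y\in O'$ a new boundary vertex $y^+$ by one edge, and move $y$ into the interior. The new relation at $y$ eliminates $y^+$, so the triple does not change. The new function $h$ extends the old one by $h(y^+)=(\Delta'h)(y)$. These values sum to $-1$, because $\Delta'h$ has sum zero and restricts to $u$ on $C'$. So the new network has the required property.

**Step 2: cofactors.** Introduce a variable $z_{xy}$ for each unordered pair of distinct vertices in $O\sqcup Y$. Let $\Delta(z)$ be the symmetric matrix with zero row sums that has entries $-z_{xy}$ at these pairs and agrees with $\Delta'$ in the rows indexed by $C$. Then $\Delta'=\Delta(z^0)$ for an integer point $z^0$.

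Let $B(z)$ be the corresponding block. For $y\in Y$, let $c_y(z)$ be its cofactor at $(u,y)$. Then
$$B(z)c(z)=\det B(z)\cdot u,\qquad\det B(z)=-\sum_{y\in Y}z_{uy}c_y(z).\tag{7}$$
None of these cofactors involves the variables $z_{uy}$ with $y\in O'$.

For $x\in X$, the variable $z_{ux}$ occurs outside row $u$ of $B(z)$ only in the diagonal entry at $x$, where it has coefficient $1$. Use that entry as a variable in place of $z_{ux}$. After this invertible integral linear change, the entries outside row $u$ are independent variables up to sign, subject only to symmetry of the $X\times X$ block.

For $y\in O'$, the cofactor $c_y$ is, up to sign, the minor with rows $X\sqcup(O\setminus u)$ and columns $X\sqcup(O'\setminus y)$. It is homogeneous. Matching $O\setminus u$ with $O'\setminus y$ and identifying variables specializes it to the generic symmetric determinant of the same size, which is irreducible over $\mathbb C$. So $c_y$ is irreducible. Specializing to the identity matrix shows that $c_y$ takes a value $\pm1$ at an integer point.

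Choose distinct $y,y'\in O'$ and a vertex $u'\in O\setminus u$. The variable $z_{u'y'}$ occurs in $c_y$ but not in $c_{y'}$. Thus Lemma 5.1 applies to $c_y$ and $c_{y'}$.

**Step 3: positive weights with the same determinant.** Let $T'$ be the torsion subgroup of $A(\mathcal N')$. Put
$$\nu=|\delta|\,|T'|,\qquad\gamma=\gcd\{c_y(z^0):y\in O'\}.$$
Since $c(z^0)=\delta h$, Step 1 gives $\gamma>0$.

Apply Lemma 5.1 to the class of $z^0$ modulo $\nu\gamma^2$. Take all coordinates of $z$ positive and larger than all edge multiplicities of $\mathcal N$. Every prime dividing $\nu\gamma^2$ divides it to a higher power than it divides $\gamma$. Therefore
$$\gcd\{c_y(z):y\in O'\}=\gamma,\qquad\det B(z)\equiv\delta\pmod{\nu\gamma}.\tag{8}$$

We claim that $c=c(z)$ takes both signs on $O'$. Extend $c$ by zero on $V$. By (7), $\Delta(z)c$ vanishes on $X$ and at $u'$. Suppose $c\ge0$ on $O'$. A negative minimum of $c$ would be attained at some $x\in X$. Since $x$ is adjacent to $u$, this would give $(\Delta(z)c)(x)<0$. Hence $c\ge0$ everywhere. But $c\neq0$, so
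$$(\Delta(z)c)(u')=-\sum_{y\in Y}z_{u'y}c_y<0,$$
a contradiction. The same argument applies to $-c$, which proves the claim.

By (8), there are integers $q_y$, for $y\in O'$, with
$$\nu\sum_{y\in O'}q_yc_y=\det B(z)-\delta.$$
By the claim, these $c_y$ satisfy a linear relation whose coefficients are all positive integers. Adding a large multiple of it makes all $q_y$ positive. Replace $z_{uy}$ by $z_{uy}+\nu q_y$ for $y\in O'$, and call the resulting matrices $\widetilde\Delta$ and $\widetilde B$. By (7),
$$\widetilde\Delta\equiv\Delta'\pmod\nu,\qquad\det\widetilde B=\delta .$$
The matrix $\widetilde\Delta$ is the Laplacian of a connected graph containing the graph of $\mathcal N$. So $\widetilde{\mathcal N}=(V',C',w,\widetilde\Delta)$ is a graphic extension of $\mathcal N$.

**Step 4: the triple is unchanged.** For $D\in\mathbb Z[V']$, define
$$\theta(D)=D+(\Delta'-\widetilde\Delta)\,(\widetilde B^{\mathsf T})^{-1}(D|_Y).$$
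Here $(\widetilde B^{\mathsf T})^{-1}$ maps $\mathbb Q[Y]$ to $\mathbb Q[O\sqcup X]$, and its denominators divide $\delta$. So $\theta$ is integral, and $\theta\equiv\mathrm{id}\pmod{|T'|}$.

The map $\theta$ preserves degree and is the identity on $\mathbb Z[V]$. On the quotient $\mathbb Z[Y]$ it induces $B^{\mathsf T}(\widetilde B^{\mathsf T})^{-1}$, which has determinant $1$. Thus $\theta$ is an automorphism. Moreover,
$$\theta\widetilde\Delta f=\Delta'f\qquad(f\in\mathbb Q[C']).$$
For $f\in\mathbb Q[C]$ both sides equal $\Delta f$. For $f\in\mathbb Q[O\sqcup X]$, use $(\widetilde\Delta f)|_Y=\widetilde B^{\mathsf T}f$. Hence $\theta$ induces an isomorphism $E(\widetilde{\mathcal N})\cong E(\mathcal N')$ compatible with the maps from $E(\mathcal N)$.

If $f\in\mathbb Q[C']$ and $\widetilde\Delta f$ is integral, then $\Delta'f$ is integral and represents an element of $T'$. So $|T'|f$ is integral, and $\langle f,\theta D\rangle\equiv\langle f,D\rangle\pmod{\mathbb Z}$. The isomorphism therefore preserves the linking. ∎

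**Proposition 5.3.** *Let $\mathcal N$ be graphic. Let $E(\mathcal N)\subset E'$ be an embedding in a finitely generated triple such that $E'/\mathbb Ze$ has positive rank. Then it is realized by a graphic extension whose interior contains $V$ and whose graph contains the graph of $\mathcal N$.*

*Proof.* Suppose some $y\in E'$ has infinite order modulo $E(\mathcal N)$. Replace $y$ by a nonzero multiple that pairs trivially with $A(\mathcal N)_t$. Attach a new boundary vertex $v$ by one edge to a boundary vertex $o$, keeping $o$ in the boundary. This replaces $E(\mathcal N)$ by $E(\mathcal N)\oplus\mathbb Z(v-o)$, and $v-o$ pairs trivially with the torsion. So $v-o\mapsto y$ extends the embedding of triples.

After finitely many such steps the index is finite. The boundary then has $1+\operatorname{rank}(E'/\mathbb Ze)\ge2$ vertices. Apply Lemmas 4.1 and 5.2. ∎

## 6. The classification

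Let $\mathcal N_0$ be a single edge, with one end $w$ in the interior and the other in the boundary. Then $E(\mathcal N_0)=\mathbb Ze$, which embeds in every triple.

### 6.1. Proof of Theorem B

**(1), necessity.** The group $J(G)$ is countable. If $G$ is finite, then $J(G)$ is finite and so admissible.

If $G$ is infinite, each torsion class has the form $[\Delta f]$, with $f\in\mathbb Q[V]$ unique modulo $\mathbb Z[V]$. Formula (2) defines a pairing that is symmetric on torsion. If $[\Delta f]$ is in its left kernel, then $f$ is constant modulo $\mathbb Z$. Since $f$ has finite support, it is integral, and $[\Delta f]=0$. So $J(G)$ has a linking, and Lemma 3.1 applies.

**(1), sufficiency.** Let $A=E/\mathbb Ze$ be admissible, with $e$ of infinite order. By formula (1) of §1.1, we need an infinite graph and an isomorphism
$$\mathbb Z[V]_0/\Delta\mathbb Z[V\setminus w]\cong E$$
taking $[\Delta w]$ to $\pm e$.

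*Suppose $A$ has positive rank.* By Lemma 3.1, $A$ has a linking and is the union of finitely generated subgroups $A_1\subset A_2\subset\cdots$ of positive rank, on each of which it restricts to a linking. Their preimages form a chain of triples
$$\mathbb Ze\subset E_1\subset E_2\subset\cdots$$
with union $E$. Starting from $\mathcal N_0$, Proposition 5.3 realizes this chain by graphic networks $\mathcal N_n=(V_n,C_n,w,\Delta_n)$, with increasing graphs and $V_n\subset C_{n+1}$.

The union $G$ of these graphs is infinite and connected. Each vertex is eventually interior, and after that it acquires no new edges. So $G$ is locally finite, and
$$J_w(G)=\varinjlim E(\mathcal N_n)\cong E,$$
with $[\Delta w]$ corresponding to $e$.

*Suppose $A$ is torsion.* Then $(*)$ forces $T^1=0$. By Prüfer's theorem, $A=\bigoplus_{j\ge1}\mathbb Z/n_j$, where we allow $n_j=1$. Thus $E$ has a presentation
$$E=\langle e,y_1,y_2,\dots\mid n_jy_j=k_je\rangle,\qquad0\le k_j<n_j.$$
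Start at $w$ and form an infinite chain consisting alternately of bridges and cycles. Give the $j$th cycle length $n_j$, and let its two bridges divide it into arcs of lengths $k_j$ and $n_j-k_j$.

The group $J_w(G)$ is generated by the oriented edges. The relations say that the sum around each cycle is zero, and that inflow equals outflow at each vertex other than $w$. Orient the bridges and arcs away from $w$. All bridges then have the same class $e=-[\Delta w]$. The edges of the second arc of the $j$th cycle have a common class $y_j$, and those of the first arc, if any, have class $e-y_j$. The remaining relations are $k_j(e-y_j)=(n_j-k_j)y_j$, which are the required ones.

**(2)** First we show that every $J_{\mathfrak m}(G)$ is an ordinary Jacobian. For each $i\in I$, attach an infinite ray at $w_i$. This gives a locally finite graph $G^+$. The relations at the new vertices of the $i$th ray identify all its edges, oriented towards $w_i$, with a single generator $i$. The relation at $v\in V$ then becomes $Rv=0$. Hence $J_{\mathfrak m}(G)\cong J(G^+)$, which is admissible.

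Let $E=J_{\mathfrak m}(G)$ with $\mathfrak m$ nonempty. If $G$ is infinite, any generator $i\in I$ has infinite order. The quotient by it is the generalized Jacobian for the family indexed by $I\setminus i$, so it is admissible. If $G$ is finite, then $E$ is finitely generated. Either $E$ is finite, or any element of infinite order serves as $e$.

Conversely, part (1) realizes $E$ whenever a suitable $e$ exists. A finite group $\bigoplus_j\mathbb Z/n_j$ is realized by a wedge of cycles of lengths $n_j$, with a one-vertex modulus.

**(3)** If $G$ is infinite, Theorem A(2) gives the stated form, because $U$ is free of at most countable rank. For empty modulus, $U=0$. If $G$ is finite, then $P_{\mathfrak m}(G)$ is finitely generated and $P(G)$ is finite. These also have the stated form, since $\operatorname{Ext}(X,\mathbb Z)\cong X$ for finite $X$.

Conversely, let $A$ be countable. Then $A\oplus\mathbb Z[\mathbb N]$ is admissible, so it is $J(G)$ for some infinite $G$. Thus $\operatorname{Ext}(J(G),\mathbb Z)\cong\operatorname{Ext}(A,\mathbb Z)$. Fix a vertex $w$, and apply Theorem A(2) in the following cases.

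* For empty modulus, $N\cong\mathbb Z\oplus J(G)$ and $U=0$.
* For finite $\kappa$, let $\mathfrak m$ consist of $\kappa+1$ copies of $w$. Then $N\cong J(G)$ and $U\cong\mathbb Z^\kappa$.
* For $\kappa=\aleph_0$, attach a ray at $w$, and let $\mathfrak m$ consist of all its vertices, including $w$. Again $N\cong J(G)$. The group $U$ has infinite rank, since it contains $(f,-\Delta f)$ for every finitely supported $f$ on the new vertices. ∎

### 6.2. Proof of Theorem C

**(1)** Apply Proposition 5.3 to $\mathcal N_0$ and the triple $(\mathbb Ze\oplus A,e,b)$. Let $G$ be the resulting graph and $O$ its boundary. Then $J_O(G)\cong(A,b)$, and comparing ranks gives $|O|=r+1$.

**(2)** Write $A_t=\bigoplus_{j=1}^k\mathbb Z/n_j$ with $k\ge1$, and choose distinct odd primes $q_j$. Form a chain of cycles of lengths $n_jq_j$. The $j$th cycle contains vertices $v_{j-1}$ and $v_j$ at distance $n_j$, and consecutive cycles share only $v_j$. This graph is simple and planar.

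Its Jacobian is $\bigoplus_j\mathbb Z/n_jq_j$, and the class of $v_k-v_0$ is $(n_j)_j$. Since the $q_j$ are distinct primes, this class generates $\bigoplus_jn_j\mathbb Z/n_jq_j\mathbb Z$.

Attach $r-1$ leaves at $v_0$, and let $O$ consist of these leaves together with $v_0$ and $v_k$. Each leaf is linearly equivalent to $v_0$, so $N\cong A_t$. The integer matrices $R$ and $R^{\mathsf T}$ have the same nonzero invariant factors. Hence $J_O(G)$ has torsion subgroup isomorphic to $A_t$. Its rank is $r$, so it is isomorphic to $A$. ∎

### 6.3. Rank zero

Theorem C(2) fails in rank zero by [GJRWW]. Theorem C(1) also fails. A finite graph with nontrivial Jacobian has a non-loop edge $uv$ lying on a cycle. The self-pairing of $u-v$ is the effective resistance between $u$ and $v$, which lies strictly between $0$ and $1$. So the hyperbolic pairing on $(\mathbb Z/2)^2$, whose self-pairings all vanish, does not occur.

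The Riemann hypothesis is not needed for the odd-order result of [GJRWW]: the linear lattices familiar from lens spaces suffice. Let $0<q<n$ be coprime, and let $a_1,\dots,a_k\ge2$ be the terms of the Hirzebruch–Jung continued fraction of $n/q$. The tridiagonal matrix with diagonal entries $a_i$ and adjacent entries $-1$ is the reduced Laplacian of a path joined to one further vertex by suitable multiple edges. Its cokernel is cyclic of order $n$, generated by the first vertex, and the $(1,1)$ entry of its inverse is $q/n$. So every cyclic pairing occurs. Pairings of odd order are orthogonal sums of cyclic ones [W], and wedge sums of graphs realize orthogonal sums.

We do not classify the pairings of even order that occur in rank zero.
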